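\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{Tr}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[Kolmogorov equations with one-sided bounds on the drift]{Asymptotic behaviour in nonautonomous Kolmogorov equations under one-sided bounds on the drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic equations $D_tu=\tr(QD^2u)+\langle b,\nabla u\rangle$ with unbounded, time dependent coefficients which admit a Lyapunov function. We prove a convergence estimate for the associated evolution family that involves only the ellipticity of $Q$ and a one-sided bound $\beta(t)$ on $b$, in a single ball. It needs no gradient estimate, no uniform modulus of continuity of $Q$ and no bound on $|b|$. It gives uniqueness of the tight evolution system of measures, with exponential convergence if the bounds are uniform in time. We determine exactly which functions $\beta$ force uniqueness: for nondecreasing $\beta$ the condition is $\liminf_{t\to+\infty}\beta(t)/\log t=0$. The main tool is a Krylov--Safonov estimate whose constants are not affected by a dissipative drift of arbitrary size.
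\end{abstract}

\maketitle

\section{Introduction and summary}

Let $s<t$ and let $X$ be a diffusion in $\R^d$ governed by
\begin{equation}\label{sde}
dX_r=b(t-r,X_r)\,dr+\sqrt{2Q(t-r,X_r)}\,dW_r,\qquad X_0=x.
\end{equation}
Under suitable assumptions, the expectation $u(t,x)=\E f(X_{t-s})$ solves
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
D_tu=\A(t)u:=\tr(Q(t,\cdot)D^2u)+\langle b(t,\cdot),\nabla u\rangle,\quad & t>s,\\[1mm]
u(s,\cdot)=f.
\end{array}\right.
\end{equation}
The process forgets its starting point when $u(t,\cdot)$ approaches a constant as $t\to+\infty$. This paper is about when, and how fast, that happens. Time ranges over $I$, which is $\R$ or a right halfline, and we always assume the following.

\begin{hyp}\label{hyp1}
\begin{itemize}
\item[(i)] The entries of $Q$ and $b$ are in $C^{\alpha/2,\alpha}_{\rm loc}(I\times\R^d)$ for some $\alpha\in(0,1)$;
\item[(ii)] $Q$ is symmetric and $Q\ge\eta_0$ in $I\times\R^d$ for a constant $\eta_0>0$;
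\item[(iii)] there are constants $a,c>0$ and a function $\varphi\in C^2(\R^d)$, with $\varphi\ge1$ and $\varphi(x)\to+\infty$ as $|x|\to+\infty$, such that $\A(t)\varphi\le a-c\varphi$ for all $t\in I$.
\end{itemize}
\end{hyp}

Under these conditions Kunze, Lorenzi and Lunardi \cite{KLL} proved that \eqref{pde} has a unique bounded classical solution $G(t,s)f$ for every $f\in C_b(\R^d)$. They also constructed a tight \emph{evolution system of measures}, that is, a tight family $(\mu_t)$ of probability measures such that
\[
\int_{\R^d}G(t,s)f\,d\mu_t=\int_{\R^d}f\,d\mu_s=:m_s(f),\qquad s<t,\;\,f\in C_b(\R^d).
\]
(They require (iii) only for large $t$. Since a system is determined by its tail, nothing is lost by shrinking $I$.) Uniqueness, and the convergence of $G(t,s)f$ to $m_s(f)$, are obtained in \cite[Theorem 5.6, Corollary 5.7]{KLL} under the further assumption that $\nabla G(t,s)f$ decays exponentially.

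Later papers treat periodic coefficients \cite{LLZ}, and strictly dissipative drifts with $Q$ independent of $x$ \cite{ALL}. Lorenzi, Lunardi and Schnaubelt \cite[Theorem 3.2]{LLS} removed both periodicity and strict dissipativity. They prove convergence, without a rate, assuming that $\nabla Q$ is controlled by the least eigenvalue of $Q$, that $\nabla b$ is bounded from above, that $Q$, $\nabla Q$ and $b$ satisfy bounds on every ball uniformly in time, and a growth condition. On the probabilistic side, Feng, Qu and Zhao \cite{FQZ} and Liu and Lu \cite{LL} proved time dependent versions of the Harris theorem, which give rates once a local Doeblin condition is available. In \cite{FQZ} that condition is verified for locally Lipschitz coefficients of polynomial growth.

There are two standard ways to obtain the necessary local estimates. Bernstein and coupling methods \cite{KLL,PW,PP,EGZ} need only a one-sided bound on $b$, but they need control on the continuity of $Q$, or on the size of its oscillation. The Krylov--Safonov theory \cite{KS} allows any bounded uniformly elliptic $Q$, but its constants depend on a norm of $b$. We show that both restrictions can be removed at once. Our estimates involve only the following quantities.

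\begin{defn}\label{bounds}
Continuous functions $\lambda>0$, $\Lambda\ge1$, $\beta\ge0$ on $I$ are \emph{bounds in $B_R$} if there is a continuous symmetric matrix $Q_0(t)\ge0$ such that, for $t\in I$ and $x,y\in B_R$,
\begin{gather}
\lambda(t)\le Q(t,x)-Q_0(t)\le\Lambda(t)\lambda(t),\label{bQ}\\
\langle b(t,x)-b(t,y),x-y\rangle\le\beta(t)|x-y|.\label{bb}
\end{gather}
For a nondegenerate compact interval $J\subset I$ and an integer $n\in I$ we set
\[
\theta(J)=\max_J\Lambda^{d+1}+\frac{1+\int_J\beta\,dt}{\int_J\lambda\,dt},\qquad
\theta_n=\inf_{J\subset[n,n+1]}\theta(J).
\]
\end{defn}

Bounds always exist. Condition \eqref{bb} holds if $b$ is the sum of a field of size at most $\beta/2$ and an arbitrary dissipative field. The matrix $Q_0$ may be arbitrarily large and anisotropic; the reader may take $Q_0=0$ at first.

Our main result (Theorems \ref{main} and \ref{asympt}) provides constants $R$ and $C_*$, depending only on $d,\varphi,a,c$, with the following property. Given any bounds in $B_R$, put
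\begin{equation}\label{rate}
\RR(t,s)=\exp\Big(-\sum_{s\le n\le t-1}e^{-C_*\theta_n}\Big).
\end{equation}
If $\RR(t,s)\to0$ as $t\to+\infty$, then the tight evolution system of measures is unique and
\begin{equation}\label{conv}
|(G(t,s)f)(x)-m_s(f)|\le C\,\RR(t,s)\,\varphi(x)\sup\frac{|f|}{\varphi}.
\end{equation}
When $\inf\lambda>0$, the convergence is exponential if $\Lambda$ and $\beta/\lambda$ are bounded, and it persists if $\Lambda^{d+1}+\beta/\lambda=o(\log t)$. In particular, for the convergence theorem of \cite{LLS} it is enough to assume \emph{either} the conditions on $\nabla Q$ and $\nabla b$ \emph{or} the boundedness of $Q$ and $b$ on balls, and the rate is exponential in both cases (Corollary \ref{cases}).

Section \ref{s2} contains the main new construction: a simplex which moves with the drift, and a convex function adapted to it. In Section \ref{s3} we use this function to prove the Krylov--Safonov oscillation estimate with constants that see $b$ only through a one-sided bound (Theorem \ref{KSthm}). To our knowledge this is new even for dissipative drifts. The proof uses the sliding paraboloids of Cabr\'e \cite{Ca} and Savin \cite{Sa}. The idea of replacing covering arguments by a comparison of contact sets with different openings is due to Mooney \cite{Mo}; see Sen \cite{Se} for parabolic equations. In Section \ref{s4} we deduce \eqref{conv} by a variant of the argument of Hairer and Mattingly \cite{HM}.

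Section \ref{s5} shows that Hypothesis \ref{hyp1} alone does not imply uniqueness and that our condition on the drift is optimal: for $\lambda=\Lambda=1$, a function $\beta$ forces uniqueness if and only if $\sum_ne^{-C\theta_n}=+\infty$ for every $C>0$. Logarithmic thresholds of this kind are familiar from simulated annealing \cite{Ha,HKS}. We also show that, for $d\ge2$, uniqueness can fail when $\Lambda=O(\log t)$, even if the drift is linear and strictly dissipative. We do not know the optimal power of $\Lambda$ in $\theta(J)$. We also do not recover the explicit exponents of \cite{KLL,ALL}, or treat the degenerate equations allowed in \cite{FQZ}.

\subsection*{Notations}
$B_r$ is the open ball of radius $r$ centered at $0$. The transpose of a matrix $A$ is $A^*$, and $|A|$ is its operator norm. In formulas involving matrices, a number stands for that multiple of the identity. The symbols $\nabla$, $D^2$, $\Delta$ act on the space variables, and a prime denotes a time derivative. We write $\osc f=\sup f-\inf f$ and $\|f\|_\varphi=\sup|f|/\varphi$.

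\section{A moving frame adapted to the drift}\label{s2}

In this section and in the local estimates of the next one, time is reversed and we use the operators
\[
\T=D_t+\langle b,\nabla\rangle,\qquad \LL=\T+\tr(QD^2).
\]
Unless stated otherwise, $C,C_0,C_1,\dots$ depend only on $d$.

\begin{hyp}\label{hyp2}
The field $b$ is continuous in $[0,1]\times\overline{B_R}$ and $b(t,0)=0$. There is a continuous function $\omega\ge0$, with $\int_0^1\omega\,dt\le1$, such that
\[
\Gamma(t,x,y):=\omega(t)-\langle b(t,x)-b(t,y),x-y\rangle\ge0,\qquad t\in[0,1],\;\,x,y\in\overline{B_R}.
\]
\end{hyp}

A large dissipative drift may confine the diffusion to a very thin set which moves rapidly, so Lebesgue measure on a fixed ball is of no use. We follow this set with $d+1$ points which are carried by $b$ and repel each other.

\begin{lem}\label{frame}
Let Hypothesis $\ref{hyp2}$ hold, with $R$ larger than a constant depending on $d$. Then there are $C^1$ functions $\bar y(t)\in\R^d$ and $A(t)\in GL(d,\R)$, and continuous functions $\kappa(t)\ge1$ and $\Sigma(t,x)\ge0$, with the following properties. If
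\[
H=A^*A,\quad \xi=A^{-1}(x-\bar y),\quad z=H\xi,\quad F=\tfrac{d+1}{2}|x-\bar y|^2+\tfrac12\tr H,
\]
then, in $[0,1]\times\overline{B_R}$,
\begin{gather}
|\bar y|+|A|+\int_0^1\kappa\,dt\le C,\qquad |H'|\le C_0\kappa,\label{f1}\\
\T F\le C\kappa-\Sigma,\qquad |\T z-\kappa\xi|\le C(\kappa+\Sigma).\label{f2}
\end{gather}
\end{lem}

\begin{proof}
Let $v_0,\dots,v_d\in\R^d$ be the vertices of a regular simplex, normalized by $\langle v_i,v_j\rangle=\delta_{ij}-\frac1{d+1}$. Then $\sum v_i=0$, $\sum v_iv_i^*=1$ and $|v_i-v_j|^2=2$ for $i\ne j$. Given points $y_0,\dots,y_d$, let $\bar y$ be their barycenter and $A=\sum y_iv_i^*$, so that $y_i=\bar y+Av_i$. Consider the system
\begin{equation}\label{ode}
y_i'=b(t,y_i)+\kappa\,(A^*)^{-1}v_i,\qquad y_i(0)=v_i,
\end{equation}
where
\[
\kappa=1+\omega+\frac{\Gamma_0}{2(d+1)^2},\qquad \Gamma_0=\sum_{i<j}\Gamma(t,y_i,y_j).
\]
The right-hand side is continuous where $y_i\in B_R$ and $\det A\neq0$, so there is a maximal solution. We first prove the estimates on its interval of existence.

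For $i\ne j$ we have
\begin{equation}\label{edge}
\frac{d}{dt}\,\frac12|y_i-y_j|^2=\omega-\Gamma(t,y_i,y_j)+2\kappa.
\end{equation}
The sum of the right-hand sides over $i<j$ is at most $C(1+\omega)-\Gamma_0/2$. Hence the integrals of $\Gamma_0$ and of $\kappa$ are bounded by $C$. Since $H=-\frac12\sum_{i,j}|y_i-y_j|^2v_iv_j^*$, formula \eqref{edge} also gives $|H'|\le C_0\kappa$.

Put $f_i=\frac12|x-y_i|^2$ and $\Sigma=\sum_i\Gamma(t,x,y_i)$. As $x-y_i=A(\xi-v_i)$,
\begin{equation}\label{fi}
\T f_i=\omega-\Gamma(t,x,y_i)-\kappa\langle\xi-v_i,v_i\rangle.
\end{equation}
Since $F=\sum f_i$, we obtain $\T F=(d+1)\omega-\Sigma+d\kappa$, which gives the first estimate in \eqref{f2}. Expanding $f_i=\frac12\langle H(\xi-v_i),\xi-v_i\rangle$ we find
\[
z=-\sum_if_iv_i+\frac12\sum_i\langle Hv_i,v_i\rangle v_i.
\]
Therefore, by \eqref{fi},
\[
\T z=\kappa\xi+\sum_i\Gamma(t,x,y_i)v_i+\frac12\sum_i\langle H'v_i,v_i\rangle v_i,
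\]
and the second estimate in \eqref{f2} follows.

Since $b(t,0)=0$, we have $\frac{d}{dt}F(t,0)\le C\kappa$. Thus $\sum|y_i|^2=2F(t,0)\le C$, which bounds $\bar y$ and $A$ and keeps the $y_i$ away from $\partial B_R$. Finally,
\[
\frac{d}{dt}\log|\det A|=\sum_i\big(\langle b(t,y_i),(A^*)^{-1}v_i\rangle+\kappa|(A^*)^{-1}v_i|^2\big)\ge-\frac{d+1}4\max|b|^2.
\]
So $\det A$ stays away from $0$, and the solution exists in $[0,1]$.
\end{proof}

The next function will play the role of a paraboloid. The term $-\kappa|\xi|$ in (iii) will keep most contact points in a fixed dilation of the simplex, however thin the simplex is.

\begin{prop}\label{Psi}
In the setting of Lemma $\ref{frame}$ there is a Lipschitz function $\Psi$ on $[0,1]\times\overline{B_R}$, with continuous $\nabla\Psi$ and $D^2\Psi$, such that the following hold for $|\eta|\le1$ and $\Psi_\eta:=\Psi-\langle\eta,z\rangle$:
\begin{enumerate}
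\item[(i)] $1\le D^2\Psi\le C$ and $|A^{-1}\nabla\Psi|\le C(1+|\xi|)$;
\item[(ii)] $\frac14|x|^2-C\le\Psi_\eta\le C(1+|x|^2)$;
\item[(iii)] for all $t$ outside a null set and all $x$, $D_t\Psi$ exists and $\T\Psi_\eta\le\kappa(C-|\xi|)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h_1\ge\dots\ge h_d>0$ be the eigenvalues of $H$. They are Lipschitz in $t$. We work at a time when all of them are differentiable, so that $|h_k'|\le C_0\kappa$, and we denote by $\xi_j$ the coordinates of $\xi$ in a corresponding orthonormal eigenbasis. Set $L=2C_0+1$, fix $k$, and define
\[
\tau=Lh_k,\qquad \zeta=(H+\tau)^{-1}z,\qquad W_k=\tau\sqrt{1+|\zeta|^2}.
\]
Then
\begin{gather*}
\T W_k=\frac{\tau'+\langle\zeta,\T(\tau\zeta)\rangle}{\sqrt{1+|\zeta|^2}},\\
\T(\tau\zeta)=\tau(H+\tau)^{-1}(\T z-H'\zeta)+\tau'H(H+\tau)^{-1}\zeta.
\end{gather*}
Split $\zeta=\zeta^++\zeta^-$, where $\zeta^+$ is the component along the first $k-1$ eigenvectors. We have $|\tau(H+\tau)^{-1}|\le1$ and
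\[
\langle\zeta,\tau(H+\tau)^{-1}\xi\rangle=\tau\langle H^{-1}\zeta,\zeta\rangle\ge L|\zeta^-|^2,\qquad
|H(H+\tau)^{-1}\zeta|\le|\zeta^+|+\frac{|\zeta^-|}{L}.
\]
Moreover $|\zeta^-|^2/\sqrt{1+|\zeta|^2}\ge|\zeta^-|-|\zeta^+|-1$. With \eqref{f1} and \eqref{f2} this yields
\[
\T W_k\ge(L-2C_0)\kappa|\zeta^-|-C\kappa|\zeta^+|-C(\kappa+\Sigma).
\]
The coordinates of $\zeta$ are $h_j\xi_j/(h_j+\tau)$. Hence
\[
\T W_k\ge\frac{\kappa|\xi_k|}{1+L}-C\kappa\sum_{j<k}|\xi_j|-C(\kappa+\Sigma).
\]
Choose $c_d,c_{d-1},\dots,c_1$, in this order, so that $c_k/(1+L)=2+C\sum_{j>k}c_j$. Then $W=\sum c_kW_k$ satisfies
\begin{equation}\label{W}
\T W\ge2\kappa|\xi|-C(\kappa+\Sigma).
\end{equation}

Since $z=A^*(x-\bar y)$, we also have $0\le W_k\le\tau+|z|\le C(1+|x|)$ and
\[
|A^{-1}\nabla W_k|\le1,\qquad 0\le D^2W_k\le\tau A(H+\tau)^{-2}A^*\le\tfrac14.
\]
Now let $\Psi=C_1F-W$. If $C_1$ is large, (i) and (ii) follow from these bounds and from $A^{-1}\nabla F=(d+1)\xi$. Property (iii) follows from \eqref{f2} and \eqref{W}, because the term $-C_1\Sigma$ absorbs all the other multiples of $\Sigma$.
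\end{proof}

\section{Oscillation estimates}\label{s3}

We begin with the Krylov--Safonov estimate.

\begin{thm}\label{KSthm}
There are constants $R_0\ge3$ and $C$, depending only on $d$, with the following property. Let Hypothesis $\ref{hyp2}$ hold with $R=R_0$, let $\Lambda^{-1}\le Q\le1$, and let $u\in C^{1,2}([0,1]\times\overline{B_{R_0}})$ satisfy $\LL u=0$ and $0\le u\le1$. Set $\delta=(2\Lambda)^{-C\Lambda^d}$. Then either $u\ge\delta$ in $[0,\frac1{20}]\times B_3$, or $u\le1-\delta$ in $[0,\frac1{20}]\times B_3$.
\end{thm}

\begin{proof}
Let $\varrho=(3/2)^{1/(2d)}$. On $[0,1]\times\overline{B_{R_0}}$ define
\[
d\sigma=\frac{dt\,dx}{|B_1|\,|\det A(t)|},\qquad d\pi=\det D^2\Psi\,d\sigma,\qquad \Omega=\{|A^{-1}\nabla\Psi|\le\varrho\}.
\]
These objects do not depend on $u$. As $\nabla\Psi(t,\cdot)$ is injective, $\pi(\Omega)\le\varrho^d$. We show that, if $u(t_0,x_0)\le\delta$ at some point of $[0,\frac1{20}]\times B_3$, then
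\begin{equation}\label{major}
\pi\big(\Omega\cap\{u<\tfrac12\}\big)\ge\tfrac{8}{15}\varrho^d.
\end{equation}
Since \eqref{major} cannot hold for both $u$ and $1-u$, this proves the theorem.

\medskip
{\em Step 1.} Fix $M\ge\delta$ and $|\eta|\le1$, and put
\[
w=\frac uM+\Psi_\eta,\qquad \phi(t)=\min_{\overline{B_{R_0}}}w(t,\cdot).
\]
The function $\phi$ is Lipschitz. By Proposition \ref{Psi}(ii), $\phi(t_0)\le C_2$ and $\Psi_\eta\ge-C_2$, with $C_2$ independent of $R_0$. For almost every $t$, at every interior minimum point of $w(t,\cdot)$ we have $\phi'=D_tw$, $\nabla w=0$ and $D^2w\ge0$. Since $\LL w=\LL\Psi_\eta$, Proposition \ref{Psi} gives, at such a point,
\begin{equation}\label{key}
\phi'(t)+|\xi|+\Lambda^{-1}\Delta w\le C_3\kappa(t).
\end{equation}
By \eqref{f1} there is $C_4$ such that $C_2+C_3\int_0^1\kappa\,dt\le C_4$. We fix $R_0$ so large that $\Psi_\eta>C_4+1$ on $\partial B_{R_0}$. As long as $\phi\le C_4+1$, the minimum points are interior, and \eqref{key} gives $\phi\le C_4$. By continuity, this holds throughout $[t_0,1]$.

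Let $C_5=C_2+C_4$ and $K=20C_5$. At the minimum points, $u\le C_5M$. The function $C_3\kappa-\phi'$ is nonnegative in $[t_0,1]$ and its integral is at most $C_5$, so it exceeds $K$ only on a set of measure at most $1/20$. Let $g_M=A^{-1}\nabla(u/M+\Psi)$, and let $E_M$ be the compact set of all $(t,x)$ where
\[
|\xi|\le K,\qquad u\le C_5M,\qquad |g_M|\le1,\qquad 0\le D^2(u/M+\Psi)\le K\Lambda.
\]
The equation $\nabla w=0$ means $g_M=\eta$. Thus, for each $\eta\in B_1$, the times $t$ for which $\eta=g_M(t,x)$ with some $(t,x)\in E_M$ form a set of measure at least $9/10$. The Fubini theorem and the area formula at fixed $t$ give
\begin{equation}\label{abp}
\int_{E_M}\det D^2(u/M+\Psi)\,d\sigma\ge\frac9{10}.
\end{equation}

\medskip
{\em Step 2.} On $E_M$ we have $D^2u\le K\Lambda M$ and $|A^{-1}\nabla u|\le CM$, by Proposition \ref{Psi}(i). Consequently there is $C_6\ge1$ such that, whenever $M'\ge C_6\Lambda M$,
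\begin{equation}\label{old}
0\le D^2(u/M'+\Psi)\le\varrho D^2\Psi,\qquad |A^{-1}\nabla\Psi|\le\varrho\qquad\text{on }E_{M'}\cap E_M.
\end{equation}
Let $N=\lceil10K^{2d}\Lambda^d\rceil$ and $M_j=(C_6\Lambda)^j\delta$ for $j=0,\dots,N$. If the constant in the definition of $\delta$ is large enough, then $C_5M_N<1/2$. The sets
\[
E_{M_j}\setminus\bigcup_{i<j}E_{M_i},\qquad j=1,\dots,N,
\]
are disjoint subsets of $\{|\xi|\le K\}$, whose $\sigma$-measure is at most $K^d$. So one of them has measure at most $K^d/N$. For this $j$, it contributes at most $(K\Lambda)^dK^d/N\le1/10$ to the integral \eqref{abp} with $M=M_j$. By \eqref{old}, the rest of $E_{M_j}$ lies in $\Omega\cap\{u<1/2\}$, and there the integrand is at most $\varrho^d\det D^2\Psi$. Hence
\[
\pi\big(\Omega\cap\{u<\tfrac12\}\big)\ge\tfrac45\varrho^{-d}=\tfrac8{15}\varrho^d.\qedhere
\]
\end{proof}

A first consequence is a substitute for the gradient estimate of \cite[Theorem 4.1]{KLL} when nothing is known about the derivatives of $Q$.

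\begin{cor}\label{holder}
Let $\Lambda$ and $\beta$ be constants. Assume that $\eta_0\le Q\le\Lambda\eta_0$ in $I\times\R^d$, and that \eqref{bb} holds whenever $|x-y|\le1$. Then there are $\gamma=\gamma(d,\Lambda)>0$ and $C=C(d,\Lambda,\eta_0,\beta)$ such that, for $s<t$, $f\in C_b(\R^d)$ and $x,y\in\R^d$,
\[
|(G(t,s)f)(x)-(G(t,s)f)(y)|\le C\|f\|_\infty\bigg(\frac{|x-y|}{\min\{1,\sqrt{t-s}\}}\bigg)^{\gamma}.
\]
\end{cor}

\begin{proof}
Let $U'(r)=b(t-r,U(r))$, $U(0)=x$. A solution exists in $[0,t-s]$, because $\langle b(\cdot,y)-b(\cdot,0),y\rangle\le\beta(1+|y|)|y|$. Put $v(r,y)=(G(t-r,s)f)(U(r)+y)$, and let $o(\rho)$ be the oscillation of $v$ in $[0,\rho^2/(\Lambda\eta_0)]\times B_{R_0\rho}$. If $\rho/\min\{1,\sqrt{t-s}\}$ is small, Theorem \ref{KSthm} applies to an affine function of $v(\rho^2r/(\Lambda\eta_0),\rho y)$, with $\omega=2R_0\rho\beta/(\Lambda\eta_0)$. It gives $o(\rho/(2R_0))\le(1-\delta)o(\rho)$. The statement follows by iteration.
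\end{proof}

If $\beta$ is large, Theorem \ref{KSthm} applies only in balls of radius comparable to $1/\beta$. The next barrier transfers the information to a fixed ball, at a cost which is exponential in $\beta$.

\begin{lem}\label{barrier}
In $[-T,0]\times\overline{B_{T+3}}$, let $u\ge0$ be a $C^{1,2}$ solution of $\LL u=0$, where $\Lambda^{-1}\le Q\le1$ and $\langle b(t,x),x\rangle\le\beta(t)|x|$. Assume that $\beta\ge0$ is continuous and that $\int_t^0\beta\le|t|/2$ for $t\in[-T,0]$. Then
\[
u(-T,x)\ge\frac12e^{-(d+2)^2\Lambda T}\inf_{B_3}u(0,\cdot),\qquad|x|\le T/2.
\]
\end{lem}

\begin{proof}
Let $r(t)=3-t-\int_t^0\beta$, so that $3+|t|/2\le r(t)\le3+|t|$. The function $q=\exp(\sqrt{1+|x|^2}-r(t))$ satisfies $\LL q\le(d+2)q$. Put $\Lambda_1=(d+2)^2\Lambda$ and $\psi=e^{\Lambda_1t}(1-q)^2$. In $\{q<1\}$ we have
\[
e^{-\Lambda_1t}\LL\psi\ge\Lambda_1(1-q)^2-2(d+2)q(1-q)+\frac{2q^2|x|^2}{\Lambda(1+|x|^2)}.
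\]
If $q\le1/2$, the first term dominates the second. If $q>1/2$, then $1+|x|^2\ge4$, so the last term is at least $q^2/\Lambda$ and the sum is again nonnegative. The maximum principle in $\{q<1\}$ gives $u\ge\psi\inf_{B_3}u(0,\cdot)$. It remains to note that $q(-T,x)\le e^{-2}$ for $|x|\le T/2$.
\end{proof}

We now return to the evolution family.

\begin{prop}\label{overlap}
For each $r_0\ge1$ there are $R$ and $C$, depending only on $d,\varphi,a,r_0$, with the following property. Given bounds in $B_R$ and a compact interval $J\subset I$ with $0<|J|\le1$, there is $t_J\in J$ such that
\[
\osc_{B_{r_0}}G(t_J,s)f\le\big(1-e^{-C\theta(J)}\big)\osc f,\qquad s\le\min J,\;\,f\in C_b(\R^d).
\]
\end{prop}

\begin{proof}
In this proof constants may depend on $d,\varphi,a,r_0$. Choose $R_1$ such that $\varphi\ge2(\varphi(0)+a+2)$ outside $B_{R_1}$, and let $R=R_1+3r_0+1$. We may assume that $0\le f\le1$, and we write $\Lambda$ for $\max_J\Lambda$.

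\medskip
{\em Step 1: choice of the time.} We take $\Lambda\int_t^{\max J}\lambda$ as a new time variable. It maps $J$ onto $[0,\ell]$, where $\ell=\Lambda\int_J\lambda$. We divide $Q$, $Q_0$, $b$ and $\beta$ by $\Lambda\lambda$ and keep their names. The integral of $\beta$ is unchanged. The function $u=G(\cdot,s)f$ now solves $\LL u=0$ in $(0,\ell)\times\R^d$, the matrix $Q_1=Q-Q_0$ satisfies $\Lambda^{-1}\le Q_1\le1$ in $B_R$, and $\LL\varphi\le\tilde a(t)$, where $\tilde a\ge0$ and $\int_0^\ell\tilde a\le a$. For a large constant $V_0$, put
\[
\bar\beta=\beta+1,\qquad V=V_0\bigg(1+\frac{1+\int_0^\ell\beta}{\ell}\bigg).
\]
Then $\Lambda V\le V_0\theta(J)$ and $\int_0^\ell\bar\beta\le\ell V/V_0$. By the Hardy--Littlewood maximal inequality, there is $t_*\in[\ell/4,3\ell/4]$ such that
\begin{equation}\label{HL}
\int_{J'}\bar\beta\le\frac{V}{2R_0}|J'|\qquad\text{for every interval }J'\subset[0,\ell]\text{ containing }t_*.
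\end{equation}
Indeed, the points where \eqref{HL} fails form a set of measure at most $4R_0\ell/V_0<\ell/2$. Let $t_1=t_*-2r_0/V$ and $t_2=t_*+2/V^2$. Since $V\ge V_0\max\{1,1/\ell\}$, we have $[t_1,t_2]\subset(0,\ell)$ and $t_2-t_1\le(2r_0+2)/V_0$. We let $t_J$ be the original time corresponding to $t_1$.

\medskip
{\em Step 2: an estimate in a cylinder.} Let $\tilde Q$ and $\tilde b$ be continuous in $[t_1,t_2]\times\overline{B_{3r_0}}$. Assume that $\Lambda^{-1}\le\tilde Q\le1$, that $\tilde b(t,0)=0$, and that $\tilde b$ satisfies \eqref{bb} with $\bar\beta$. Let $v\in C^{1,2}([t_1,t_2)\times B_{3r_0})$ solve the corresponding equation, with $0\le v\le1$. We claim that
\begin{equation}\label{cyl}
\osc_{B_{r_0}}v(t_1,\cdot)\le1-e^{-C\theta(J)}.
\end{equation}
The function $\hat v(t,x)=v(t_*+t/V^2,x/V)$ solves an equation of the same type in $[-T,2)\times B_{3r_0V}$, where $T=2r_0V$. Its drift satisfies \eqref{bb} with $\hat\beta(t)=\bar\beta(t_*+t/V^2)/V$. By \eqref{HL}, the mean of $\hat\beta$ on any interval containing $0$ is at most $1/(2R_0)$. Theorem \ref{KSthm}, with $\omega=2R_0\hat\beta$, shows that one of $\hat v(0,\cdot)$ and $1-\hat v(0,\cdot)$ is at least $\delta$ in $B_3$. By Lemma \ref{barrier}, at time $-T$ the same function is at least $\frac\delta2e^{-(d+2)^2\Lambda T}$ in $B_{r_0V}$. Since $\log(2/\delta)\le C\Lambda^{d+1}$ and $\Lambda T\le C\theta(J)$, estimate \eqref{cyl} follows.

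\medskip
{\em Step 3: conditioning on the noise generated by $Q_0$.} By mollification we find smooth $Q_1^\eps$ and $b^\eps$ which converge uniformly to $Q_1$ and $b$ in $[t_1,t_2]\times\overline{B_{R-1}}$. For small $\eps$ they satisfy there $\Lambda^{-1}\le Q_1^\eps\le1$ and \eqref{bb} with $\bar\beta$. We extend them to $\R^d$ by composing with the projection onto $\overline{B_{R-1}}$. Let $W$ and $\widetilde W$ be independent Brownian motions. For $x\in B_{r_0}$, solve
\begin{align*}
dU&=b^\eps(t,U)\,dt+\sqrt{2Q_0(t)}\,dW,& U(t_1)&=0,\\
dY&=\big(b^\eps(t,U+Y)-b^\eps(t,U)\big)\,dt+\sqrt{2Q_1^\eps(t,U+Y)}\,d\widetilde W,& Y(t_1)&=x.
\end{align*}
Let $\tau_1$ be the minimum of $t_2$ and the exit time of $U$ from $B_{R_1}$. In $B_{R_1}$, the generator of $U$ applied to $\varphi$ is at most $\tilde a(t)+d\max_{\overline{B_{R_1}}}|D^2\varphi|+o(1)$ as $\eps\to0$. Hence $\E\varphi(U(\tau_1))\le\varphi(0)+a+2$, if $V_0$ is large and $\eps$ is small. So the event $\mathcal E$ that $|U|<R_1$ throughout $[t_1,t_2]$ has probability at least $1/2$.

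Let $\tau_2$ be the minimum of $\tau_1$ and the exit time of $Y$ from $B_{3r_0}$. By It\^o's formula,
\[
u(t_1,x)=\E\,v_W(x)+o(1),\qquad v_W(x):=\E\big[u(\tau_2,U(\tau_2)+Y(\tau_2))\mid W\big]\in[0,1].
\]
Given $W$, the process $Y$ is a diffusion with coefficients
\[
\tilde Q(t,y)=Q_1^\eps(t,U(t)+y),\qquad\tilde b(t,y)=b^\eps(t,U(t)+y)-b^\eps(t,U(t)).
\]
They are H\"older continuous, because $U$ is. On $\mathcal E$ we therefore have $v_W(x)=v(t_1,x)$, where $v$ is the classical solution \cite[Chapter 3]{Fr} of the corresponding Cauchy--Dirichlet problem in $[t_1,t_2]\times B_{3r_0}$, with data $u(t,U(t)+y)$ for $t=t_2$ and for $|y|=3r_0$. Step 2 applies to $v$. Taking expectations and letting $\eps\to0$, we obtain $\osc_{B_{r_0}}u(t_1,\cdot)\le1-\frac12e^{-C\theta(J)}$. As $\theta(J)\ge1$, the factor $\frac12$ can be absorbed into $C$.
\end{proof}

\section{Evolution systems of measures}\label{s4}

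We use two facts from \cite[Proposition 2.4 and the proof of Lemma 5.3]{KLL}. First, $(G(t,s)f)(x)=\int f(y)\,p_{t,s}(x,dy)$ for probability measures $p_{t,s}(x,\cdot)$; this formula defines $G(t,s)f$ for every Borel function with $\|f\|_\varphi<+\infty$. Second,
\begin{equation}\label{lyap}
G(t,s)\varphi\le e^{-c(t-s)}\varphi+\frac ac\big(1-e^{-c(t-s)}\big).
\end{equation}
We need the existence theorem \cite[Theorem 5.4]{KLL} in the following form.

\begin{lem}\label{exist}
Let $x\in\R^d$ and $t_k\to+\infty$. Along a subsequence, $p_{t_k,s}(x,\cdot)$ converges weakly to a measure $\mu_s$ for every $s\in I$. The family $(\mu_s)$ is an evolution system of measures and $\int\varphi\,d\mu_s\le a/c$. In particular, it is tight.
\end{lem}

\begin{proof}
By \eqref{lyap}, the Prokhorov theorem and a diagonal argument, we obtain convergence for every integer $s\in I$. The identity $G(t_k,s)f=G(t_k,t)G(t,s)f$, for $f\in C_b(\R^d)$, gives first convergence for every $s$ and then invariance. The bound follows from \eqref{lyap}.
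\end{proof}

\begin{thm}\label{main}
There are constants $R$ and $C_*$, depending only on $d,\varphi,a,c$, with the following property. Given any bounds in $B_R$, define $\RR$ by \eqref{rate}. Then, for $s\le t$ in $I$, $x,y\in\R^d$ and every Borel function $f$ with $\|f\|_\varphi<+\infty$,
\begin{equation}\label{merge}
|(G(t,s)f)(x)-(G(t,s)f)(y)|\le C_*\RR(t,s)\|f\|_\varphi\big(\varphi(x)+\varphi(y)\big).
\end{equation}
\end{thm}

\begin{proof}
The estimate is a bound for $\int\varphi\,d|p_{t,s}(x,\cdot)-p_{t,s}(y,\cdot)|$, so it suffices to consider $f\in C_b(\R^d)$. Put $a_1=2a/c$ and $\Phi(x,y)=\varphi(x)+\varphi(y)$. Choose $r_0\ge1$ such that $\varphi\ge9a_1$ outside $B_{r_0}$, and let $R$ and $C$ be given by Proposition \ref{overlap}.

Let $J\subset[n,n+1]$ satisfy $\theta(J)\le2\theta_n$. If $\varphi(x)\le4a_1$, then \eqref{lyap} gives $p_{n+1,t_J}(x,B_{r_0})\ge1/2$. We integrate the increments of $G(t_J,n)f$ against the product of $p_{n+1,t_J}(x,\cdot)$ and $p_{n+1,t_J}(y,\cdot)$. With $\eps_n=\frac14e^{-2C\theta_n}$, we obtain
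\begin{equation}\label{doeblin}
|(G(n+1,n)f)(x)-(G(n+1,n)f)(y)|\le(1-\eps_n)\osc f\quad\text{if }\Phi(x,y)\le4a_1.
\end{equation}

Let $[f]$ be the infimum of $\alpha_1+2a_1\alpha_2$ over all $\alpha_1,\alpha_2\ge0$ such that
\begin{equation}\label{pair}
|f(x)-f(y)|\le\alpha_1+\alpha_2\Phi(x,y),\qquad x,y\in\R^d.
\end{equation}
If \eqref{pair} holds, let $c_1=\inf(f+\alpha_2\varphi)$, and let $f_1$ be the truncation of $f$ to the interval $[c_1,c_1+\alpha_1]$. Since $f-\alpha_2\varphi\le c_1+\alpha_1$, we have $|f-f_1|\le\alpha_2\varphi$. We apply \eqref{doeblin} to $f_1$ and \eqref{lyap} to $f-f_1$. It follows that the increments of $G(n+1,n)f$ are bounded, for all $x$ and $y$, by
\[
\alpha_1\Big(1-\eps_n+\frac{\eps_n\Phi}{4a_1}\Big)+\alpha_2\big(e^{-c}\Phi+a_1(1-e^{-c})\big).
\]
Therefore
\[
[G(n+1,n)f]\le\max\Big\{1-\frac{\eps_n}2,\frac{1+e^{-c}}2\Big\}[f]\le\exp\big(-e^{-C_*\theta_n}\big)[f]
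\]
for large $C_*$, because $\theta_n\ge1$. The same computation with $\eps_n=0$ shows that $[G(t,s)f]\le[f]$ for all $s\le t$. By the evolution law, $[G(t,s)f]\le\RR(t,s)[f]$. Finally, $[f]\le2a_1\|f\|_\varphi$, and the increments of any function $g$ are at most $\max\{1,1/a_1\}[g]\Phi$. Enlarging $C_*$, we obtain \eqref{merge}.
\end{proof}

From now on $R$ and $C_*$ are the constants of Theorem \ref{main}.

\begin{thm}\label{asympt}
Assume that, for some bounds in $B_R$ and some integer $n_0\in I$,
\begin{equation}\label{div}
\sum_{n\ge n_0}e^{-C_*\theta_n}=+\infty.
\end{equation}
Then there is exactly one tight evolution system of measures $(\mu_t)$. Moreover:
\begin{enumerate}
\item[(i)] estimate \eqref{conv} holds for $s\le t$, $x\in\R^d$ and $\|f\|_\varphi<+\infty$, with $C=C_*(1+a/c)$;
\item[(ii)] an evolution system of measures $(\nu_t)$ coincides with $(\mu_t)$ as soon as
\[
\liminf_{t\to+\infty}\int_{\R^d}\min\{1,\RR(t,n_0)\varphi\}\,d\nu_t=0;
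\]
\item[(iii)] $\|G(t,s)f-m_s(f)\|_{L^p(\mu_t)}\to0$ as $t\to+\infty$, for $1\le p<+\infty$ and $f\in L^p(\mu_s)$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $(\mu_t)$ from Lemma \ref{exist}. Integrating \eqref{merge} with respect to $\mu_t(dy)$ gives (i). If $|f|\le1$, then (i) yields
\[
\Big|\int f\,d\nu_s-m_s(f)\Big|\le\int|G(t,s)f-m_s(f)|\,d\nu_t\le\int\min\{2,C\RR(t,s)\varphi\}\,d\nu_t.
\]
The ratio $\RR(t,s)/\RR(t,n_0)$ is constant for large $t$, so (ii) follows. By \eqref{div}, every tight system satisfies the condition in (ii), whence uniqueness. For bounded $f$, (i) gives
\[
\|G(t,s)f-m_s(f)\|^p_{L^p(\mu_t)}\le\frac{Ca}{c}\,2^{p-1}\|f\|_\infty^p\,\RR(t,s).
\]
Since $G(t,s)$ is a contraction from $L^p(\mu_s)$ to $L^p(\mu_t)$, (iii) follows by density.
\end{proof}

\begin{cor}\label{cases}
Assume that one of the following conditions holds in $I\times B_R$, with $\beta,k\ge0$ continuous:
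\begin{enumerate}
\item[(a)] $Q$ is bounded and $b$ satisfies \eqref{bb};
\item[(b)] $Q$ and $b$ are $C^1$ in $x$, $|D_lq_{ij}|\le\rho_0\lambda_{\min}(Q)$ for a constant $\rho_0$ and all $i,j,l$, and $\langle\nabla b\,v,v\rangle\le k(t)|v|^2$ for $v\in\R^d$. In this case put $\beta=2Rk$.
\end{enumerate}
If $\beta(t)=o(\log t)$, then Theorem $\ref{asympt}$ applies, and $\RR(t,s)\le\exp(-t^{1-o(1)})$ as $t\to+\infty$ for fixed $s$. If $\beta$ is bounded, then $\RR(t,s)\le e^{-\eps(t-s-2)}$ for some $\eps>0$ and all $s\le t$. The same conclusions hold for general bounds with $\inf\lambda>0$, if $\Lambda^{d+1}+\beta/\lambda$ is $o(\log t)$, respectively bounded.
\end{cor}

\begin{proof}
The last statement follows by taking $J=[n,n+1]$ in the definition of $\theta_n$. So it suffices to obtain \eqref{bQ} with $\inf\lambda>0$ and $\Lambda$ constant. In case (a) take $Q_0=0$ and $\lambda=\eta_0$.

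In case (b), $\log\lambda_{\min}(Q)$ is Lipschitz in $x$, uniformly in $t$. Hence, if $\lambda_1(t)$ is the minimum of $\lambda_{\min}(Q(t,\cdot))$ in $\overline{B_R}$, there is a constant $L$ such that $|Q(t,x)-Q(t,0)|\le L\lambda_1(t)$ in $B_R$. Let $K=2L^2+L+1$, and let $Q_0(t)$ be the positive part of $Q(t,0)-K\lambda_1(t)$. Then $Q-Q_0\le(K+L)\lambda_1$. Splitting $v=v_1+v_2$ along the kernel and the range of $Q_0$, we find
\[
\langle(Q-Q_0)v,v\rangle\ge\lambda_1\big(|v_1|^2-2L|v_1||v_2|+(K-L)|v_2|^2\big)\ge\tfrac12\lambda_1|v|^2.
\]
So \eqref{bQ} holds with $\lambda=\lambda_1/2\ge\eta_0/2$ and $\Lambda=2(K+L)$.
\end{proof}

Condition (b) is a local form of \cite[Hypothesis 1.2]{KLL} with $\rho$ bounded. It places no upper bound on $Q$, and it does not require $\nabla b$ to be negative definite.

\section{Examples and optimality}\label{s5}

In this section $I=[0,+\infty)$. For a continuous function $\beta\ge0$ we set
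\[
\beta_n=\inf_{J\subset[n,n+1]}\frac{1+\int_J\beta}{|J|},
\]
so that $\theta_n=1+\beta_n$ when $\lambda=\Lambda=1$. The coefficients in our examples are locally Lipschitz and satisfy Hypothesis \ref{hyp1}. Hence \eqref{sde} has a global solution, and $(G(t,s)f)(x)=\E f(X_{t-s})$ by It\^o's formula.

By Lemma \ref{exist}, there are at least two tight evolution systems of measures if we can find $s\in\N$, $f\in C_b(\R^d)$ and points $x^\pm$ such that
\begin{equation}\label{two}
(G(t,s)f)(x^+)\ge\tfrac34,\qquad(G(t,s)f)(x^-)\le\tfrac14\qquad\text{for all integers }t>s.
\end{equation}
We shall verify \eqref{two} with the following lemma.

\begin{lem}\label{cross}
Assume that $\sum_ne^{-C\beta_n}<+\infty$ for some $C>0$. Then there are $\ell\ge8$ and $s\in\N$ with the following property. Let $t>s$ be an integer, let $B$ be a real Brownian motion, and let $Z$ be a continuous process on $[0,t-s]$ with $Z_0\ge\ell$. Suppose that
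\[
Z_{r_2}-Z_{r_1}\ge\sqrt2(B_{r_2}-B_{r_1})+\frac12\int_{r_1}^{r_2}\beta(t-r)\,dr
\]
whenever $0\le Z\le\ell$ in $[r_1,r_2]$. Then $Z$ reaches $0$ with probability at most $1/4$.
\end{lem}

\begin{proof}
Let $\ell=1024(C+1)$, and take $s$ so large that $\beta_n\ge\ell$ for $n\ge s$. Divide $[n,n+1]$ into $k_n=\lceil\beta_n/\ell\rceil$ equal pieces. The integral of $\beta$ over each piece is at least $\beta_n/k_n-1\ge\ell/2-1$. The map $r\mapsto t-r$ turns these pieces into a partition of $[0,t-s]$. The probability that $\sqrt2B$ oscillates by more than $\ell/8$ on at least one piece is at most
\[
\sum_{n\ge s}2k_ne^{-\ell^2k_n/1024}\le\sum_{n\ge s}2\beta_ne^{-(C+1)\beta_n},
\]
which is less than $1/4$ for large $s$. Outside this event, suppose that $Z$ goes from $\ell$ to $0$ within $[0,\ell]$ during an interval which contains exactly $j$ pieces. Then
\[
-\ell\ge-(j+2)\frac\ell8+\frac j2\Big(\frac\ell2-1\Big)\ge-\frac\ell4,
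\]
a contradiction.
\end{proof}

\begin{thm}\label{sharp}
Let $d\ge1$ and let $\beta\ge0$ be locally Lipschitz. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\sum_ne^{-C\beta_n}=+\infty$ for every $C>0$;
\item[(ii)] every operator $\A(t)=\Delta+\langle b(t,\cdot),\nabla\rangle$ which satisfies Hypothesis $\ref{hyp1}$, and \eqref{bb} for all $x,y\in\R^d$, has exactly one tight evolution system of measures.
\end{enumerate}
If $\beta$ is nondecreasing, they are equivalent to $\liminf_{t\to+\infty}\beta(t)/\log t=0$.
\end{thm}

\begin{proof}
Theorem \ref{asympt} shows that (i) implies (ii). Suppose that (i) fails, and take $\ell$ and $s$ from Lemma \ref{cross}. Let $h$ be smooth, odd and supported in $[-3\ell,3\ell]$, with $|h|\le1/2$ and $h=1/2$ in $[\ell,2\ell]$. Let $\psi$ be smooth, even and convex, with $\psi=0$ in $[-5\ell,5\ell]$ and $\psi''=1$ near infinity. Put
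\[
\varphi(x)=1+\psi(x_1)+\frac12\sum_{j\ge2}x_j^2,\qquad b(t,x)=\beta(t)h(x_1)e_1-\nabla\varphi(x).
\]
Since $\varphi$ is convex, \eqref{bb} holds. Since $h\psi'=0$, we have $\A(t)\varphi=\Delta\varphi-|\nabla\varphi|^2\le a-\varphi$ for some $a$.

Let $x^\pm=\pm2\ell e_1$. If $X$ starts at $x^\pm$, Lemma \ref{cross} applies to $Z=\pm\langle X,e_1\rangle-\ell$. Thus \eqref{two} holds for any continuous $f$ with values in $[0,1]$ which equals $1$ for $x_1\ge\ell$ and $0$ for $x_1\le-\ell$. So (ii) fails.

If $\beta$ is nondecreasing, then $1+\beta(n)\le\beta_n\le1+\beta(n+1)$. If $\beta(n)\ge\eps\log n$ for large $n$, the series in (i) converges for $C>1/\eps$. If instead $\beta(n_j)=o(\log n_j)$ along a sequence $n_j\to+\infty$, then $\sum_{n<n_j}e^{-C\beta_n}\ge n_j^{1-o(1)}$ for every $C$.
\end{proof}

Our last example shows that some restriction on $\Lambda$ is necessary as well.

\begin{thm}\label{sharpQ}
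Let $d\ge2$ and $k(t)=\log(e+t)$. There is a smooth matrix $Q$, with $1\le Q(t,x)\le Ck(t)$, such that $\A(t)=\tr(QD^2)-k(t)\langle x,\nabla\rangle$ satisfies Hypothesis $\ref{hyp1}$ and has more than one tight evolution system of measures.
\end{thm}

\begin{proof}
Apply Lemma \ref{cross} with $\beta=k$ to obtain $\ell$ and $s$. Put $\rho(x)=(x_1^2+x_2^2)^{1/2}$ and $x^\perp=(-x_2,x_1,0,\dots,0)$. Let $\chi\ge0$ be smooth and supported in $[2\ell,5\ell]$, with $\chi=2$ in $[3\ell,4\ell]$. With $\psi$ as in the previous proof, define
\[
Q=1+k(t)\chi(\rho)\,x^\perp(x^\perp)^*,\qquad\varphi=1+\psi(\rho)+\frac12\sum_{j\ge3}x_j^2.
\]
Where $\chi(\rho)\ne0$, the function $\varphi$ does not depend on $x_1,x_2$. By convexity, $\langle x,\nabla\varphi\rangle\ge\varphi-1$. Hence $\A(t)\varphi\le\Delta\varphi+1-\varphi$, and Hypothesis \ref{hyp1} holds. For $\rho>0$ we have
\[
\langle Q\nabla\rho,\nabla\rho\rangle=1,\qquad\A(t)\rho=\frac1\rho+k(t)\big(\chi(\rho)-1\big)\rho.
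\]
The last expression is at least $k/2$ for $\rho\in[3\ell,4\ell]$, and at most $-k/2$ for $\rho\in[\ell,2\ell]$. So Lemma \ref{cross} applies to $Z=\rho(X)-3\ell$ when $X$ starts at $x^+=4\ell e_1$, and to $Z=2\ell-\rho(X)$ when $X$ starts at $x^-=\ell e_1$. Thus \eqref{two} holds for any continuous $f$ with values in $[0,1]$ which equals $1$ for $\rho\ge3\ell$ and $0$ for $\rho\le2\ell$.
\end{proof}

\end{document}
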